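\documentclass{amsart}
\usepackage{amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}

\title[Dehn filling spaces of polyhedral cusps]
{The Dehn filling spaces of polyhedral cusps and of some one-cusped 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every hyperbolic cusp with convex polyhedral boundary, and in particular for every reflection orbifold of this form, we show that the Dehn filling space is the exterior of an explicit convex polygon. Up to scale, every centrally symmetric rational convex polygon occurs, and also bounds the space of fillings reachable from the complete structure of a one-cusped nonorientable manifold.
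\end{abstract}

\maketitle

\section{Introduction}

W. Thurston \cite{Thu} attached generalized Dehn filling coefficients to the deformations of a cusped hyperbolic 3-manifold, and proved that they cover a neighborhood of infinity. It is much harder to say how far the set of coefficients extends, see \cite{Hod, Dow}. C. Hodgson and S. Kerckhoff \cite{HK} found a neighborhood of uniform size in it, and W. Neumann and A. Reid \cite{NR} computed it for one cusp of the Whitehead link complement. S. Kojima and S. Mizushima \cite{KM} computed it for one reflection orbifold with a single torus cusp, built from the hexagonal circle packing. The answer was the exterior of a hexagon.

In this paper, we solve the problem for every torus cusp $N$ with convex polyhedral boundary and finite volume. The combinatorics and the dihedral angles are arbitrary, and the vertices may be finite or ideal. A deformation is required to preserve the dual metric of the boundary; when $N$ is a reflection orbifold, this just means that it is a deformation as an orbifold. We show in Theorem \ref{Thm:Main} that \emph{the Dehn filling space of $N$ is the complement of the convex polygon
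\begin{equation}\label{Eq:P}
	P = \overline{\mathrm{conv}}\,\bigl\{\, 2\pi [\gamma]/|\gamma| \,\bigr\},
\end{equation}
and each coefficient is realized by exactly one deformation.} Here $\gamma$ runs over closed curves, $[\gamma]$ is the homology class and $|\gamma|$ is the length in the dual metric. For an orbifold, it is enough to let $\gamma$ run over cycles of faces, with $|\gamma|$ the sum of the exterior dihedral angles crossed.

We also obtain manifolds, which were lacking in \cite{KM}. Theorem \ref{Thm:Manifold} says that \emph{every centrally symmetric convex polygon with rational vertices has a multiple whose complement is the Dehn filling space of a hyperbolic 3-manifold with exactly one cusp.} These manifolds are nonorientable, and for them we consider the structures which can be reached continuously from the complete one.

Several parts of the picture were known when all vertices are ideal. In that case I. Rivin \cite[Theorem 7.2]{Riv} parameterized the corresponding circle patterns on affine tori by the scaling part of the holonomy, see also \cite{Sass} for packings. W. Y. Lam \cite{Lam1, Lam2} showed that the rotation part is bounded, and computed its derivative by discrete harmonic conjugation. Closest to our result, F. Gu\'eritaud \cite{Gue} characterized the dihedral angles of ideal solid tori with a given cone angle along the core, which amounts to Theorem \ref{Thm:Main} for ideal vertices and rational slopes. For finite vertices, F. Fillastre and I. Izmestiev \cite{FI} characterized the dual metrics of complete cusps, extending work of Thurston \cite{Thu} and of Hodgson and Rivin \cite{HR}. R. Prosanov \cite{Pro} did so for compact manifolds with boundary of higher genus. The solid torus, with any cone angle, is our Corollary \ref{Cor:Solid}.

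We construct the polygon in the next section, and then spend two sections on translating the deformations into circle patterns and classifying them. The coefficients and the degenerations are the subject of the two sections after that. The manifolds come last.

\section{Construction}

Let $T$ be an oriented torus and $\Gamma = \pi_1(T) \subset H_1(T;\R)$. Let $\ell$ be the geodesic from $0$ to $\infty$ in the upper half space $\HH^3$, and let $X$ and $Y$ be the universal covers of $\C - \{0\}$ and $\HH^3 - \ell$. The additive group $\C$ acts on $X$ and $Y$ by the lifts of $z \mapsto e^c z$.

By a \emph{polyhedral end} we mean an oriented hyperbolic 3-manifold $R$, homeomorphic to $T \times [0,1)$ with a finite, possibly empty, subset of $T \times \{0\}$ removed, with the following properties.
\begin{itemize}
\item The boundary is locally convex. It is made of finitely many convex polygons of finite area, meeting along edges $e$ with exterior dihedral angles $\theta_e \in (0,\pi)$.
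\item Each removed point is an ideal vertex: it has a neighborhood isometric to the top of a vertical prism over a compact convex euclidean polygon.
\item The end $T \times \{1\}$ is either a cusp, or has a neighborhood isometric to $\{ y \in Y \mid d(y,\ell) < \varepsilon \}/\Gamma$, where $\Gamma$ acts through an isomorphism $A + iB$ onto a lattice in $\C$.
\end{itemize}
The second alternative is a singularity of Dehn surgery type. We regard $A$ and $B$ as elements of $H^1(T;\R)$. They change sign together when the endpoints of $\ell$ are interchanged, and we say that $R$ is \emph{directed} when one endpoint has been chosen to be $\infty$. The \emph{Dehn filling coefficient} of $R$ is the pair $\pm h \in H_1(T;\R)$ given by
\begin{equation}\label{Eq:Coefficient}
	A(h) = 0, \qquad B(h) = 2\pi.
\end{equation}
In the first alternative we call $R$ a \emph{polyhedral cusp}, and put $A = B = 0$ and $h = \infty$.

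The \emph{dual surface} of $R$ is a torus with a vertex for each face of $R$, an edge of length $\theta_e$ for each edge $e$, and a 2-cell for each vertex. The cell of a finite vertex is the convex spherical polygon of outward unit normals to the support planes there. The cell of an ideal vertex has perimeter $2\pi$. We take it to be a hemisphere and call it a \emph{hole}. The angles of the cells are the exterior angles of the faces. Hence the cone angle at a vertex is $2\pi$ plus the area of the face, and is greater than $2\pi$.

From now on we fix a polyhedral cusp $N$. Let $S$ be its dual surface, $V$ the set of vertices of $S$, and $S_0$ the complement of the open holes. A \emph{Dehn filling deformation} of $N$ is a polyhedral end together with an orientation preserving isometry from its dual surface to $S$ which matches the holes. The isometry need not match the other cells. Deformations are considered up to isometries compatible with these identifications. The set of their finite coefficients is the \emph{Dehn filling space} of $N$.

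We define $P \subset H_1(T;\R)$ by (\ref{Eq:P}), where $\gamma$ runs over the nonconstant rectifiable closed curves in $S_0$.

\begin{lemma}\label{Lem:Polygon}
$P$ is a centrally symmetric convex polygon with $0$ in its interior. If no dihedral angle of $N$ is obtuse, then the simple edge cycles of $S$ suffice in {\rm (\ref{Eq:P})}, and the Dehn filling deformations of $N$ are exactly the polyhedral ends with the same combinatorics and dihedral angles as $N$.
\end{lemma}

\begin{proof}
Call a geodesic in $S_0$ a \emph{segment} if it meets $V$ exactly at its endpoints. Near a vertex, a segment passing by crosses each edge issuing from that vertex at most once. So a segment of length at most $\pi$ crosses boundedly many edges. Its endpoints and the sequence of cells and edges which it traverses determine its length, and determine the segment itself if the length is less than $\pi$. Thus there are finitely many segments shorter than $\pi$, and finitely many homotopy classes of segments of length $\pi$. They form a finite metric graph $\mathcal G$ with vertex set $V$.

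A shortest path between two vertices of the lift $\widetilde S_0$ of $S_0$ to the universal cover $\widetilde S$ consists of segments of length at most $\pi$. Given a closed curve $\gamma$, join its $k$-th power to a vertex and tighten it. We get a closed walk in $\mathcal G$ of class $k[\gamma]$ and length at most $k|\gamma| + O(1)$, which splits into simple cycles. Letting $k \to \infty$, we see that the simple cycles of $\mathcal G$ suffice in (\ref{Eq:P}). The first assertion follows.

If no dihedral angle is obtuse, all edges of $S$ have length at least $\pi/2$. The cells other than holes have perimeter less than $2\pi$, so they are triangles, and their angles are at least $\pi/2$ by the cosine law. In such a triangle, the distance from a vertex to an interior point of the opposite side is at least $\pi/2$, with equality only if both sides at that vertex have length $\pi/2$. Apply this at both ends of a segment which is not an edge. Its length is at least $\pi$, and in the case of equality it is homotopic to an edge path of length $\pi$. So edge cycles suffice. Moreover the dual edges of any deformation are edges of $S$, and no edge of $S$ is omitted since this would create a spherical cell with an angle at least $\pi$. The converse holds because a spherical triangle is determined by its sides.
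\end{proof}

Thus, when the dihedral angles are submultiples of $\pi$, our deformations are those of $N$ as a reflection orbifold, as in \cite{KM}. We let $\| \cdot \|$ be the norm with $P = \{ \|h\| \leq 2\pi \}$. It is the stable norm of $S_0$, and satisfies $\|[\gamma]\| \leq |\gamma|$.

\section{Circle Patterns on Complex Affine Tori}

A complex affine torus $\Sigma$ is either euclidean, in which case we put $A = B = 0$, or of the form $X/\Gamma$, where $\Gamma$ acts through an isomorphism $A + iB$ onto a lattice, see \cite{Gun}. Let $g \in \Gamma - \{0\}$. The total turning to the left of a simple closed curve of class $g$ in the annulus $\widetilde\Sigma/g$ is $B(g)$. Indeed, such a curve has turning zero on a euclidean cylinder, and passing from the coordinate $\log z$ to $z$ adds the variation of $\arg z$.

By a \emph{triangulation} of $S$ we mean a decomposition with vertex set $V$, whose edges are segments shorter than $\pi$, and whose 2-cells are the holes and some convex spherical triangles. There are finitely many of them. Choose one, together with $A \in H^1(T;\R)$ and radii $r_i > 0$ at the vertices of $\widetilde S$ such that $r_{gi} = e^{A(g)} r_i$ for $g \in \Gamma$. Let $f$ be the function on $\widetilde S_0$ with $f(i) = 1/r_i$ which is linear on each edge and triangle, that is, the restriction of a linear function on $\R^3$.

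Place a 2-cell $C$ on the unit sphere about the origin $O$, with vertices $n_i$. The points $r_i n_i$ are the vertices of a euclidean polygon $\Sigma_C$, the base of a pyramid with apex $O$. For a triangle, $\Sigma_C = \{ n/f(n) \mid n \in C \}$. For a hole, $\Sigma_C$ is star-shaped about $O$ and the pyramid has height zero. Let $\varphi_{ij}$ be the angle at $r_i n_i$ of the lateral face over the edge $e = ij$. Then
\begin{equation}\label{Eq:Phi}
	\varphi_{ij} + \varphi_{ji} = \pi - \theta_e, \qquad
	\cot \varphi_{ij} = \frac{r_i/r_j - \cos\theta_e}{\sin\theta_e},
\end{equation}
where $\theta_e$ is the length of $e$. Let $\beta_e^C \in [0,\pi)$ be the dihedral angle between this lateral face and the base. It is zero for a hole.

We say that $f$ is \emph{convex} if $\beta_e^C + \beta_e^{C'} \leq \pi$ whenever $C$ and $C'$ meet along $e$, and call $e$ a \emph{crease} if the inequality is strict. Every side of a hole is a crease. Between two triangles, the condition means that the homogeneous extension of $f$ is convex across $e$. The polygons $\Sigma_C$ glue up to a surface on which $\Gamma$ acts by similarities, and we denote the quotient by $\Sigma$. We call $f$ a \emph{pattern} if it is convex and the total angle of $\Sigma$ at each vertex is $2\pi$. Proportional patterns are identified. For a pattern, $\Sigma$ is a complex affine torus carrying the circles of radii $r_i$ about its vertices, and so $B$ is defined.

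Consider a sector of angle $\sigma$ at any point $n \in \widetilde S_0$, bounded by two directions tangent to $\widetilde S_0$. A hole in it accounts for an angle $\pi$. Let $\alpha$ be the corresponding angle in $\Sigma$. For the direction of $\widetilde S_0$ at angle $s \in [0,\sigma]$, let $\varphi(s) \in (0,\pi)$ be the angle between its image in $\Sigma$ and the ray to $O$. By (\ref{Eq:Phi}), $\kappa(s) = \cot\varphi(s)$ is the derivative of $\log f$ in that direction. A hole $[s',s'+\pi]$ contributes $\varphi(s') + \varphi(s'+\pi)$ to $\alpha$. A part without holes contributes
\[
	\int \sqrt{\varphi'(s)^2 + \sin^2\varphi(s)}\, ds,
\]
the length of the spherical curve with polar coordinates $(\varphi(s), s)$. On such a part, convexity of $f$ says that $\kappa'' + \kappa$ is a sum of positive point masses, located at the creases.

The next lemma plays the role of the length estimate for dual geodesics in \cite{HR}.

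\begin{lemma}\label{Lem:Corner}
If $f$ is convex and $\sigma \geq \pi$, then $\alpha \geq \varphi(0) + \varphi(\sigma)$. If $f$ is a pattern, then equality holds at a vertex only when the sector is a single hole, and the creases cut $\Sigma$ into convex polygons with all angles less than $\pi$.
\end{lemma}

\begin{proof}
Let first $\sigma = \pi$. For a hole we have equality. Otherwise
\[
	\kappa(0) + \kappa(\pi) = \int_0^\pi (\kappa'' + \kappa) \sin s \, ds \geq 0,
\]
so that $\varphi(0) + \varphi(\pi) \leq \pi$. This sum is then the distance between the endpoints of the spherical curve, and the inequality follows. If there is a crease inside the sector, the distance is less than $\pi$. The only shortest path then passes through the pole $\varphi = 0$, which our curve avoids, so the inequality is strict. If there is no crease inside, $\alpha = \varphi(0) + \varphi(\pi) = \pi$.

If $\sigma > \pi$, choose a subsector of angle $\pi$ which is a hole or contains none. Each remaining part $[s',s'']$ contributes more than $|\varphi(s') - \varphi(s'')|$, so we get the strict inequality.

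Now let $f$ be a pattern, and take a sector of angle $\pi$ at a vertex. The complementary sector has angle greater than $\pi$, whence $2\pi - \alpha > \varphi(0) + \varphi(\pi)$. If the sector is a hole, this gives $\alpha < \pi$. If not, it shows that there is a crease inside. This settles the case of equality. It also shows that two consecutive creases which do not bound a hole make an angle $\sigma < \pi$, and then $\alpha < \pi$ since $f$ is linear between them. So all corners of the pieces cut out by the creases are less than $\pi$. By Gauss--Bonnet each piece is a disk, hence a convex polygon.
\end{proof}

\begin{proposition}\label{Prop:Dictionary}
The patterns correspond bijectively to the directed Dehn filling deformations of $N$, and the correspondence preserves $A$ and $B$.
\end{proposition}

\begin{proof}
Given a pattern, erase the edges which are not creases. The pyramids merge into pyramids over the convex polygons of Lemma \ref{Lem:Corner}, which we again call $\Sigma_C$. Develop $\Sigma$ into $\C$, with vertices $x_i$, and erect each pyramid over its base in the upper half space. Let $v_C$ be the apex and $p_C \in \C$ its vertical projection. The hemisphere $H_i$ with center $x_i$ and radius $r_i$ passes through $v_C$ for every cell $C$ at $i$.

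If $C$ and $C'$ meet along $e = ij$, then $p_C$ and $p_{C'}$ lie on a common perpendicular to $x_i x_j$. Their signed distances from that line, toward $C$ and $C'$ respectively, are
\begin{equation}\label{Eq:Feet}
	d_e \cos\beta_e^C \quad \text{and} \quad d_e \cos\beta_e^{C'},
\end{equation}
where $d_e$ is the altitude of the lateral face. The sum is positive exactly when $e$ is a crease. Hence the points $p_C$ around $i$ form a closed polygon $F_i$ whose sides have positive lengths and outer normals $x_j - x_i$. Its exterior angles are the angles of $\Sigma$ at $i$. They sum to $2\pi$, so $F_i$ is convex. A simple edge path in $\Sigma$ has the same turning as the path which crosses the corresponding sides of the $F_i$ orthogonally. So the $F_i$ glue up to an affine torus with the same $A$ and $B$ as $\Sigma$.

Take the part of $\HH^3$ lying over $F_i$ and above $H_i$, and glue these pieces along their vertical sides. The result is the region above a $\Gamma$-invariant graph over $\C$ or $X$, so its quotient $R$ has an end of the required type. Near $p_C$, the polygon $F_i$ is the set of $y$ for which $\langle y - p_C, x_i - p_C \rangle$ is largest among the vertices of $\Sigma_C$. This is also where $H_i$ is the highest of their hemispheres. Thus $R$ has convex boundary, with a vertex $v_C$ at which the outward normals point to the $x_i$. It is an ideal vertex when $C$ is a hole. The dual surface of $R$ is therefore $S$.

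Conversely let $R$ be a directed deformation with a singular end. We begin as in \cite[\S 4]{KM}. Any point outside a small tube about the end is joined to the tube by a shortest path. Since $\partial R$ is convex, this is a geodesic orthogonal to the tube, and it lies in the interior of $R$ except perhaps for its initial point. So the radial geodesics, prolonged until they hit $\partial R$, fill $R$, and they are transverse to the support planes. Consequently the developing map lifts to an embedding of $\widetilde R$ onto a closed region $L \subset Y$ which is star-shaped about $\ell$.

A half plane $\Pi$ bounded by $\ell$ meets $L \cup \ell$ in a closed, connected, locally convex set. This set is therefore convex, and it contains an $\varepsilon$-neighborhood of $\ell$ in $\Pi$. A support plane of $L$ at a point of $\Pi$ gives a support line of this set, so it has both endpoints of $\ell$ strictly on its inner side. Hence every support plane is a hemisphere with $L$ locally above it. By convexity, a vertical line meets $L$ in an upward ray. The ray starts on $\partial L$ or at an ideal vertex, since the distance from $\ell$ is bounded away from the ideal vertices. Thus the faces project to convex polygons $F_i$ tiling $X$. For a cusp the radial geodesics are vertical, and we get a tiling of $\C$ directly.

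Let $r_i$ be the radii of the hemispheres containing the faces, and subdivide the spherical dual cells of $R$ by diagonals. The pyramid of a cell is spanned by the vertex of $L$ and the centers of the adjacent hemispheres. Reading (\ref{Eq:Feet}) and the description of the exterior angles of $F_i$ backward, we see that $f$ is a pattern whose creases are the dual edges of $R$. The two constructions are inverse to each other.
\end{proof}

\section{Deformations}

We write $a \wedge b \in \R$ for the cup product on $H^1(T;\R)$. This section proves the following.

\begin{proposition}\label{Prop:Deformation}
For every $A \in H^1(T;\R)$ there is exactly one pattern. Its rotation part $B(A)$ is a $C^1$ function of $A$, and
\begin{equation}\label{Eq:Positive}
	a \wedge dB_A(a) > 0 \quad \text{for all } a \neq 0.
\end{equation}
\end{proposition}

Let $\alpha$ be the angle of $\Sigma_C$ at $i$, between $e = ij$ and $e' = ik$. If $C$ is a triangle, the link of the pyramid at this corner is a spherical triangle with sides $\varphi_{ij}$, $\varphi_{ik}$, $\alpha$. The angle opposite to $\alpha$ is fixed by $S$, and the other two are $\beta_e^C$ and $\beta_{e'}^C$. By the first variation of length,
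\begin{equation}\label{Eq:Variation}
	d\alpha = \cos\beta_e^C \, d\varphi_{ij} + \cos\beta_{e'}^C \, d\varphi_{ik}.
\end{equation}
This holds trivially for a hole.

\subsection*{Uniqueness}
Let $f_0$ and $f_1$ be patterns with the same $A$, possibly on different triangulations. Their ratio is $\Gamma$-invariant, so after scaling we have $f_0 \leq f_1$ with equality somewhere. On a triangle or an edge of $f_1$ containing such a point, $f_0 - f_1$ has a convex homogeneous extension. Hence equality holds at a vertex $i$, and $\kappa_0 \leq \kappa_1$ there.

Put $\kappa_\tau = (1-\tau)\kappa_0 + \tau\kappa_1$, and divide a neighborhood of $i$ by the directions $s_k$ of the edges of both triangulations. By (\ref{Eq:Variation}), the derivative in $\tau$ of the total angle defined by $\kappa_\tau$ is
\[
	\sum_k (\cos\beta_k + \cos\beta_k')\, \partial_\tau \varphi(s_k),
\]
where $\beta_k$ and $\beta_k'$ are the dihedral angles on the two sides of $s_k$. Here $\partial_\tau\varphi \leq 0$. The coefficients are nonnegative by convexity, and for $0 < \tau < 1$ they are positive at the creases of either pattern. Since the total angle is $2\pi$ for both $\tau = 0$ and $\tau = 1$, we have $\kappa_0 = \kappa_1$ at all these creases. Between two consecutive ones there is either a hole, or an interval shorter than $\pi$ on which both functions satisfy $\kappa'' + \kappa = 0$. So $\kappa_0 = \kappa_1$ in all directions.

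It follows that $f_0$ and $f_1$ have the same creases at $i$, and agree along them up to the next vertices. The creases form a connected graph containing all vertices. Repeating the argument, we get $f_0 = f_1$.

\subsection*{Openness}
Take a pattern and its decomposition by creases, and perturb $A$ and the numbers $u_i = \log r_i$. On each spherical cell, let $f$ be the largest function with the given vertex values and with convex homogeneous extension. It is linear on the triangles of some subdivision by diagonals. The old creases remain creases, so $f$ is convex.

The angles of $\Sigma$ between consecutive old creases are given by smooth functions on each of finitely many closed sets of parameters, one for each subdivision. Where two of these sets meet, the subdivisions differ only in diagonals with $\beta + \beta' = \pi$, whose contributions to (\ref{Eq:Variation}) cancel. Hence the angles are $C^1$, and at the given pattern (\ref{Eq:Variation}) holds for the unsubdivided cells. From (\ref{Eq:Phi}),
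\[
	d\varphi_{ij} = -d\varphi_{ji}
	= \frac{\sin\varphi_{ij}\sin\varphi_{ji}}{\sin\theta_e}\,(du_j - du_i).
\]
The total angle at $i$ thus has differential $\sum_{e = ij} w_e (du_j - du_i)$, summed over the creases, where
\[
	w_e = (\cos\beta_e^C + \cos\beta_e^{C'})\,
	\frac{\sin\varphi_{ij}\sin\varphi_{ji}}{\sin\theta_e} > 0.
\]
For fixed $A$ this is the Laplacian of a connected weighted graph. It maps the functions on $V$ modulo constants isomorphically onto the functions with sum zero. The total angles always sum to $2\pi|V|$ by Euler's formula. The implicit function theorem now gives patterns for all nearby $A$, with radii and $B$ depending on $A$ in a $C^1$ manner.

To prove (\ref{Eq:Positive}) we use the conjugate harmonic function, as Lam \cite{Lam1} does for ideal vertices. Differentiate in the direction $\dot A = a$, and let $\psi_e$ be the argument of the developed edge $e$. Then (\ref{Eq:Variation}) says that
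\[
	\omega_C = \dot\psi_e + \cos\beta_e^C \, \dot\varphi_{ij}
\]
has the same value for all oriented edges $e = ij$ with $C$ on their left. We have $\omega_{gC} = \omega_C + \dot B(g)$ and $\dot u_{gi} = \dot u_i + a(g)$. If $C'$ is on the right of $e$, then $\omega_C - \omega_{C'} = w_e(\dot u_j - \dot u_i)$. Computing the cup product from the decomposition and its dual, we find
\[
	a \wedge \dot B = \sum_{e} (\dot u_j - \dot u_i)(\omega_C - \omega_{C'})
	= \sum_e w_e (\dot u_j - \dot u_i)^2 > 0.
\]

\subsection*{Closedness}
Take a sequence of patterns for which $A$ converges. After passing to a subsequence, they share a triangulation. Scale them so that the least radius on a fixed set of representatives of $V$ is $1$. We may then assume that each $r_i$ converges in $(0,\infty]$. Call $i$ \emph{large} if the limit is $\infty$, and \emph{small} otherwise. This distinction is $\Gamma$-invariant, and small vertices exist. If no vertex is large, the limit is a pattern. We suppose that some vertex is large and derive a contradiction, starting with a count of angles as in \cite[\S 13.7]{Thu}.

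Let $Z \subset S$ be the union of the closed cells, of all dimensions, which have only large vertices. Let $U$ be a component of $S - Z$. Let $|\partial U|$ be the total length of the edges of $Z$, each counted once for every side facing $U$. If a 2-cell in $U$ has $k$ sides outside $Z$, then the sum of its angles in $\Sigma$ at small vertices tends to
\[
	(k-2)\pi + (\text{the total length of its sides in } Z).
\]
For a triangle with at most one large vertex, the limit is indeed $\pi$. For a triangle with two, it is the length of the side joining them. For a hole, each side $e$ outside $Z$ contributes $\pi - \theta_e$ in the limit by (\ref{Eq:Phi}), and the perimeter is $2\pi$. Summing over the cells of $U$, and using the total angle $2\pi$ at each small vertex, we obtain
\[
	|\partial U| = 2\pi\chi(U).
\]
If $|\partial U| = 0$, then $U$ is a punctured torus and $\chi(U) < 0$, which is absurd. So $U$ is a disk and $|\partial U| = 2\pi$.

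We claim that each corner of $U$, at a large vertex $i$ between edges $ij$ and $ik$ of $Z$, has angle $\sigma \geq \pi$. This is clear if it contains a hole. Otherwise it contains an edge $im$ with $m$ small. If $\sigma < \pi$, then by convexity the derivative of $f$ along $im$ is at most a fixed positive combination of its derivatives along $ij$ and $ik$. By (\ref{Eq:Phi}) this gives $f(m) \leq \mathrm{const}\cdot(f(i) + f(j) + f(k)) \to 0$, although $m$ is small. The claim follows.

Now fix any pattern of the sequence. The disk $U$ is flat in $\Sigma$, so summing over its corners and using Lemma \ref{Lem:Corner} and (\ref{Eq:Phi}), we get
\[
	2\pi = \sum (\pi - \alpha) \leq \sum (\pi - \varphi_{ij} - \varphi_{ik}) = |\partial U| = 2\pi.
\]
Equality holds at every corner, so every corner is a single hole. Then $U$ is a hole with all its sides in $Z$. But such a hole belongs to $Z$, a contradiction.

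The set of $A$ admitting a pattern is thus open and closed, and it contains $0$ because of $N$. This proves Proposition \ref{Prop:Deformation}. We write $N_A$ for the corresponding directed deformation. Reversing its direction gives $N_{-A}$, so $B(-A) = -B(A)$.

\section{Dehn Filling Coefficients}

For $a \in H^1(T;\R)$, let $h_a$ be the homology class with $b(h_a) = a \wedge b$ for all $b$. Then $a(h_a) = 0$. For $a \neq 0$, the function
\[
	K_a(t) = a \wedge B(ta) \qquad (t \geq 0)
\]
increases strictly from $0$ by (\ref{Eq:Positive}). By (\ref{Eq:Coefficient}), the coefficient of $N_{ta}$ is
\begin{equation}\label{Eq:Ray}
	h = 2\pi h_a / K_a(t).
\end{equation}
It remains to find the limit of $K_a(t)$ as $t \to \infty$.

We first bound $B$ from above. For $g \in \Gamma - \{0\}$, let $\gamma$ be a shortest closed curve of class $g$ in $S_0$, and $m(g)$ its length. Its lift to $\widetilde S/g$ is simple, since otherwise the lift would contain a shorter essential simple loop. Given a pattern, subdivide $\gamma$ into geodesic arcs, each lying in a triangle or an edge. At each point of subdivision, the sector on the left has angle at least $\pi$, for otherwise it would contain no hole and $\gamma$ could be shortened. Each arc maps to a straight segment in $\Sigma$, to which the first identity in (\ref{Eq:Phi}) applies. Hence Lemma \ref{Lem:Corner} gives
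\[
	B(g) = \sum (\pi - \alpha) \leq \sum \bigl(\pi - \varphi(0) - \varphi(\sigma)\bigr) = m(g).
\]
So $B \leq 2\pi$ on $P$, that is,
\begin{equation}\label{Eq:Upper}
	B(h) \leq \|h\| \quad \text{for all } h \in H_1(T;\R).
\end{equation}

For a bound from below, let $h_a = g$ be a primitive element of $\Gamma$, so that $a(\Gamma) = \Z$. Take the pattern with $A = ta$, $t > 0$. Define a continuous function $r$ on $\widetilde\Sigma$ by letting it be, on each $\Sigma_C$, the euclidean distance to the apex $v_C$. It descends to the annulus $\widetilde\Sigma/g$, and a generator of the deck group multiplies it by $e^t$.

For almost every $c > 0$, the level set $\{r = c\}$ avoids the vertices and crosses the edges transversally, in finitely many points. It consists of circular arcs centered at the points $p_C$. Discard from $\{r \leq c\}$ the components which are disks inside a single cell. What is left has compact boundary, contains one end of the annulus and misses the other. So the level set contains a simple closed curve $\gamma_c$ of class $\pm g$.

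Orient $\gamma_c$ with $\{r < c\}$ on its left, so that all its arcs turn to the left. Let $\Theta(c)$ be the total turning of these arcs. Let $\delta(c)$ be the sum of the absolute values of the turning angles at all points where the level set crosses an edge. The total turning of $\gamma_c$ is $\pm K_a(t)$, so $\Theta(c) \leq K_a(t) + \delta(c)$. On the other hand, radial projection from $v_C$ to the unit sphere takes each arc to an arc of a circle of radius at most $1$, with the same central angle. For a hole, the image lies on its boundary. The images form a closed curve of class $\pm g$ in $S_0$. Therefore
\begin{equation}\label{Eq:Level}
	m(g) \leq \Theta(c) \leq K_a(t) + \delta(c).
\end{equation}

An edge $e$ contains at most two points $y$ with $r(y) = c$, and none if $c < d_e$. Such a point is at distance $\sqrt{c^2 - d_e^2}$ from the perpendicular containing $p_C$ and $p_{C'}$. The turning angle there is the angle between $y - p_C$ and $y - p_{C'}$, which by (\ref{Eq:Feet}) is at most $2\arcsin(d_e/c)$. Integrate $\delta$ with respect to $\log c$ over an interval of length $t$. All the lifts of one edge of $\Sigma$ together contribute at most
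\[
	4\int_{d_e}^\infty \arcsin\frac{d_e}{c}\, \frac{dc}{c} = 2\pi\log 2.
\]
There are at most $3|V|$ edges. Averaging (\ref{Eq:Level}) and using (\ref{Eq:Upper}), we obtain
\begin{equation}\label{Eq:Rate}
	m(g) - \frac{6\pi |V| \log 2}{t} \leq K_a(t) \leq \|g\| \leq m(g).
\end{equation}
In particular $K_a(t) \to \|g\| = m(g)$.

Now let $a$ be arbitrary. Integrating (\ref{Eq:Positive}) along a line gives
\[
	(ta - A) \wedge \bigl(B(ta) - B(A)\bigr) \geq 0
\]
for every $A$. Since $B$ is bounded by (\ref{Eq:Upper}), dividing by $t$ shows that
\[
	\lim_{t \to \infty} K_a(t) = \sup_A \, a \wedge B(A).
\]
The right side is continuous and positively homogeneous in $a$. It equals $\|h_a\|$ in the rational directions, and hence in all directions. By (\ref{Eq:Ray}), the map $A \mapsto h$ takes the open ray through $a$ bijectively onto the part of the ray through $h_a$ where $\|h\| > 2\pi$. Together with Propositions \ref{Prop:Dictionary} and \ref{Prop:Deformation} and invariance of domain, this proves our main result.

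\begin{theorem}\label{Thm:Main}
The Dehn filling space of any polyhedral cusp $N$ is $H_1(T;\R) - P$. Each pair $\pm h$ in it is the coefficient of exactly one Dehn filling deformation, and $A \mapsto h$ is a homeomorphism from $H^1(T;\R) - \{0\}$ onto this space.
\end{theorem}

For example, take a circle packing on a euclidean torus whose nerve is a triangulation, and let $N$ be bounded by the hemispheres over the circles and the dual circles. All edges of $S$ have length $\pi/2$, and an edge path alternates between circles and dual circles. So $P$ is the convex hull of the points $2[\gamma]/n$, where $\gamma$ is a cycle with $n$ edges in the nerve. For the packing by one circle we get the vertices $\pm(2,0)$, $\pm(0,2)$, $\pm(2,-2)$, which is the hexagon of \cite{KM}.

\section{Degenerations}

When $h$ approaches any point of $\partial P$, the class $A$ leaves every compact set. So the translation length of one of two generators of $\Gamma$ is unbounded, and the holonomy diverges.

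On the ray through a primitive class $g = h_a$ we can say more. The completion of $N_{ta}$ is a solid torus with meridian $g$, whose core is a geodesic of length $t$ and cone angle $K_a(t)$. The length is a strictly increasing function of the angle. It diverges as the angle tends to $m(g)$, and (\ref{Eq:Rate}) bounds its growth in terms of the number of faces alone.

Fillastre and Izmestiev \cite{FI} proved that a spherical cone metric on the torus is the dual metric of a polyhedral cusp with compact boundary, provided that all cone angles and the lengths of all contractible closed geodesics exceed $2\pi$. Applying Theorem \ref{Thm:Main} to that cusp, we obtain the analogue of the theorem of Hodgson and Rivin for solid tori.

\begin{corollary}\label{Cor:Solid}
Let $S$ be such a metric, $g$ a primitive class and $K > 0$. Then $S$ is the dual metric of a compact hyperbolic solid torus with convex polyhedral boundary, with meridian $g$ and with cone angle $K$ along a geodesic core in its interior, if and only if every closed curve of class $g$ in $S$ is longer than $K$. The solid torus is then unique.
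\end{corollary}

\section{Manifolds}

We first build right-angled cusps with a prescribed polygon. Let $v_1, \dots, v_k \in \Gamma$ be primitive classes, not all parallel, with repetitions allowed. Draw closed geodesics in these classes, in general position, on a euclidean torus. The dual decomposition consists of quadrilaterals. In its universal cover, the edge distance between two vertices is the number of lines separating them. Adding the midpoints of the edges, we turn each quadrilateral into an octagon $y_0 \cdots y_7$. Inside it put new vertices $z_0, \dots, z_7$ and a center $o$, and fill it with the triangles
\[
	y_j y_{j+1} z_j, \qquad z_j z_{j+1} y_{j+1}, \qquad z_j z_{j+1} o \qquad (j \bmod 8).
\]
Let $\Delta$ be the resulting triangulation of the torus. The $z_j$ have degree $5$, and all other vertices have degree at least $6$. Off the open stars of the centers, $z_j \mapsto y_j$ defines a simplicial deformation retraction onto the union of the boundaries of the octagons.

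In the universal cover $\widetilde\Delta$, every 3-cycle bounds a triangle and every 4-cycle has a chord. For a cycle through a center this is seen by inspection. Any other cycle of length at most $4$ retracts into a graph of girth at least $8$. It therefore encloses no center, and hence no $z_j$. In the disk which it bounds, the degrees satisfy $\sum_{\rm int}(6 - \deg) + \sum_{\partial}(4 - \deg) = 6$. So some boundary vertex has degree $2$ in the disk, and the assertion follows.

Under this condition, Thurston's theorem \cite[Theorem 13.7.1]{Thu} provides radii for which the triangles with sides $\sqrt{r_i^2 + r_j^2}$ form a euclidean torus. Let $S$ be $\Delta$ with all triangles spherical of side $\pi/2$. Its cone angles exceed $2\pi$. The pyramids have three right angles at the apex, so all $\beta_e^C$ are acute, and the radii define a pattern. The first half of the proof of Proposition \ref{Prop:Dictionary} yields a right-angled polyhedral cusp $N$ with compact boundary and dual surface $S$.

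An edge path crossing an octagon through its center has at least $4$ edges. Any other crossing can be retracted to the boundary of the octagon. So the least number of edges in a closed path of class $g$ is $2\sum_j |\det(v_j,g)|$, and Lemma \ref{Lem:Polygon} gives
\begin{equation}\label{Eq:Zonogon}
	P = \Bigl\{ h \Bigm| \sum_j |\det(v_j,h)| \leq 2 \Bigr\}.
\end{equation}
Every centrally symmetric convex polygon with rational vertices has a multiple of this form, since its polar polygon is a Minkowski sum of rational segments.

Next we cover $N$ by a manifold, using a twisted form of the colorings in \cite{Ves}. The orbifold group of $N$ is $W \rtimes \Gamma$, where $W$ is the right-angled Coxeter group generated by the reflections in the faces of the region $L \subset \HH^3$ with $N = L/\Gamma$. On $\Omega = \Z/4 \times \Z/2$ consider the involutions
\[
	s_j(x,y) = (x+j,\, y+1) \quad (j = 0,2), \qquad
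	s_j(x,y) = (j-x,\, y) \quad (j = 1,3).
\]
They commute, and any three of them generate the same group of order $8$, which acts freely. Let a basis $g_1, g_2$ of $\Gamma$ act on $\Omega$ by adding $(1,0)$ and $(0,1)$. Conjugation by $g_1$ interchanges $s_1$ and $s_3$ and fixes $s_0$ and $s_2$, while $g_2$ commutes with all of them.

Color the midpoints in $\widetilde\Delta$ by $2$, and the other $y_j$ and the centers by $0$. In one octagon from each $\Gamma$-orbit, color the $z_j$ alternately by $1$ and $3$. Extend this so that $g_1$ interchanges these two colors and $g_2$ preserves them. Adjacent vertices receive different colors. Letting the reflection in a face of color $j$ act by $s_j$, we get an action of $W \rtimes \Gamma$ on $\Omega$.

Every finite subgroup is conjugate into a vertex group, and so acts freely on $\Omega$. The stabilizer of a point is therefore torsion free, and defines a manifold $M$ covering $N$ with degree $8$. Since $\Gamma$ is transitive on $\Omega$, this manifold has exactly one cusp. It is a torus cusp with group $\Gamma' = \langle 4g_1, 2g_2 \rangle$, and we identify its real homology with $H_1(T;\R)$. The stabilizer contains the product of a reflection and an element of $\Gamma$, so $M$ is nonorientable.

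By the \emph{Dehn filling space of $M$} we mean the set of finite coefficients of the structures which are joined to the complete one by a path of hyperbolic structures with a cusp or a singularity of Dehn surgery type. Along such a path the holonomy and $\pm(A + iB)$ vary continuously. The $N_A$ lift to $M$, so this space contains the complement of $P$. We must show that no deformation of $M$ branches off from these lifts. Let $\rho_A$ be the holonomy of the orbifold $N_A$, chosen continuously in $A$ with $\rho_A(\Gamma)$ fixing $\infty$.

\begin{lemma}\label{Lem:Component}
The conjugates of the restrictions $\rho_A|_{\pi_1(M)}$ by elements of ${\rm PSL}(2,\C)$ form an open and closed subset of ${\rm Hom}(\pi_1(M), {\rm Isom}\,\HH^3)$.
\end{lemma}

\begin{proof}
The translates of $L$ tile $\HH^3$. They are the Voronoi cells of the orbit of a horoball at $\infty$, and eight of them meet at each vertex. The ideal points of these eight are the orbit, under the reflections in three perpendicular planes, of a point lying on none of the planes. So they span a rectangular box in the Klein model centered at the vertex. The boxes form the decomposition dual to the tiling \cite{EP}. Cut each box into five tetrahedra, the central one being spanned by the ideal points of the four tiles with the same orientation as $L$. These subdivisions match, and give an ideal triangulation of the orientation cover $\widehat M$ of $M$, which has two cusps. Compare \cite{DP} for this use of $\widehat M$.

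Put $\xi_A(w\infty) = \rho_A(w)\infty$ for $w \in W \rtimes \Gamma$. The face planes of $N_A$ are hemispheres, so $\xi_A$ takes the vertices of each box to those of a nondegenerate box. By continuity in $A$, it gives a positively oriented solution of the gluing equations of $\widehat M$. The logarithmic holonomy of $g \in \Gamma'$ in this solution is $A(g) + iB(g)$. We use the theorem of Y.-E. Choi \cite{Choi}, see also \cite{CLT}: the positively oriented solutions form a complex manifold, on which the logarithmic holonomies of nontrivial peripheral curves, one from each cusp, are local coordinates.

Let $\rho$ be close to $\rho_A|_{\pi_1(M)}$. The abelian group $\rho(\Gamma')$ has a fixed point near $\infty$. This point determines a $\rho$-equivariant map $\xi$ on the ideal vertices, and so a nearby solution. Fix a primitive element $g$ of $\Gamma'$, and let $c$ be its logarithmic holonomy in this solution. By equivariance, the image of $g$ in the other cusp under the deck involution has logarithmic holonomy $\bar c$. Now the map
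\[
	A' \mapsto A'(g) + iB(A')(g)
\]
is a local diffeomorphism. Indeed, if $a$ and $dB(a)$ both vanish on $g$, then $a \wedge dB(a) = 0$, and $a = 0$ by (\ref{Eq:Positive}). Choose $A'$ near $A$ with image $c$. By Choi's theorem, $\xi$ and $\xi_{A'}$ give the same shapes, so they differ by an element of ${\rm PSL}(2,\C)$. An isometry is determined by its effect on the vertices of a box, so this element conjugates $\rho_{A'}|_{\pi_1(M)}$ to $\rho$. This proves openness.

Suppose that $m_n \rho_{A_n} m_n^{-1}$ converges on $\pi_1(M)$. The translation lengths $|A_n(g)|$, $g \in \Gamma'$, are bounded, so we may assume $A_n \to A$. For a base point $x \in \HH^3$, each element of $\pi_1(M)$ moves $m_n^{-1}x$ by a bounded distance under $\rho_{A_n}$. If $m_n$ were unbounded, these points would accumulate at a point at infinity fixed by $\rho_A(\pi_1(M))$. Being fixed by $\Gamma'$, that point would be $\infty$ for one of the directions of $N_A$. Since $\pi_1(M)$ is transitive on the ideal vertices, $\xi_A$ or $\xi_{-A}$ would be constant, which is false. So $m_n$ is bounded, and the limit is conjugate to $\rho_A|_{\pi_1(M)}$.
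\end{proof}

Consider a path of structures on $M$ starting from the complete one, with end data $\pm(A_\tau + iB_\tau)$. By Lemma \ref{Lem:Component} its holonomy is always conjugate to some $\rho_A$. Comparing the two on $\Gamma'$, we see that $A = \pm A_\tau$, and that $B_\tau - B(A_\tau)$ takes values in $2\pi\Z$ on $\Gamma'$. This difference is continuous up to sign and starts at $0$, so it vanishes. The coefficient therefore stays outside $P$. In view of (\ref{Eq:Zonogon}), we have proved the following.

\begin{theorem}\label{Thm:Manifold}
The Dehn filling space of $M$ is $H_1(T;\R) - P$. Consequently, for every centrally symmetric convex polygon $Q \subset \R^2$ with rational vertices, there are $\lambda > 0$ and a nonorientable hyperbolic 3-manifold of finite volume with exactly one cusp, a torus cusp, whose Dehn filling space in some basis of the cusp group is $\R^2 - \lambda Q$.
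\end{theorem}

Repeating all the $v_j$ several times shrinks $P$, so each $Q$ arises from infinitely many manifolds.

For a small example, we may replace $\widetilde\Delta$ by the regular triangular lattice with edge vectors $e_1$, $e_2$, $e_1 - e_2$ and equal radii. Let $\Gamma$ be generated by $g_1 = e_1 + e_2$ and $g_2 = 2e_1 - e_2$. There are three orbits of vertices. Color two of them by $0$ and $2$, and the third by $1$ and $3$, with $g_1$ interchanging these colors and $g_2$ preserving them. The argument above applies unchanged. The vertices of $P$ are $\pm 4e_1$, $\pm 4e_2$, $\pm 4(e_1 - e_2)$. In the basis $4g_1, 2g_2$, the Dehn filling space of $M$ is thus the exterior of the hexagon with vertices
\[
	\pm(1/3,\ 2/3), \qquad \pm(2/3,\ -2/3), \qquad \pm(-1/3,\ 4/3).
\]

\section{Remark}

Theorem \ref{Thm:Main} accounts for all deformations of $N$, with no assumption that they are connected to the complete structure. Theorem \ref{Thm:Manifold} is weaker in this respect. The holonomy diverges along the whole of $\partial P$, so no deformation continues across it, but we have not excluded structures on $M$ which cannot be reached from the complete one.

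Nonorientability cannot be avoided by choosing another cover. The orientation cover of $N$ has two torus cusps, so every orientable manifold covering $N$ has at least two. Our method therefore does not reach orientable one-cusped manifolds.

\end{document}
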